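# Universal heavy-tailed limits for sums of positions at band-splitting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the logistic map suggest that the distributions of sums of positions at successive band-splitting points can be rescaled onto one another, and that they resemble $q$-Gaussians. We prove scaling limits for such sums and determine their tails. Along the period-doubling band-splitting points we sum $|x_t|^\gamma$ over a fixed number of band cycles. For $1\le\gamma<\gamma_c\approx1.46$ the rescaled sums converge to a universal distribution. For $1<\gamma<\gamma_c$ it has power-law tails, with an exponent that is fixed by the thermodynamics of the Feigenbaum attractor and takes every positive value. For $\gamma\ge\gamma_c$, a range that includes the plain sum of positions, each moment scales with its own exponent. The plain sum does converge to a universal law with power-law tails along infinitely many period-$p$ cascades of the same map. All these limits cross over to a Gaussian as the number of cycles grows.

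PACS 05.45.Ac, 05.10.Cc, 05.40.-a

## 1. Introduction

Tirnakli, Beck and Tsallis reported that sums of logistic-map iterates near the onset of chaos follow a $q$-Gaussian, a distribution with power-law tails [1,2]. The proposal was later extended to periodic windows [3] and to other orders of the maximum [4]. Grassberger disputed the fits [5]. He also noted that, once transients are discarded, an anomalous limit in the chaotic region requires the number of bands to diverge together with the number of summands.

Fuentes and Robledo organized the sums of $x_t$ and of $|x_t|$ into a renormalization group picture [6]. Within it, Díaz-Ruelas, Fuentes and Robledo identified the long-tailed shapes as crossover distributions [7]; see also [8]. They observed that these distributions nearly coincide at consecutive band-splitting points when the number of summands is proportional to the number of bands. This evidence is numerical. It does not decide whether the crossover distributions have a limit, or whether true power laws survive in it.

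Here we give a criterion for such a limit, construct the limit, and find its tail exponent. We verify the criterion for sums of $|x_t|^\gamma$, $1\le\gamma<\gamma_c$, in the cascade of [7], and for the plain sum of positions in infinitely many other cascades. The plain sum in the cascade of [7] corresponds to $\gamma=2$. For it we find the scaling of every moment, and no single scale factor fits them all. To our knowledge these are the first proofs of universal power-law limits for such sums.

Two ideas are borrowed. Summing an observable over renormalization towers is standard for interval exchanges and translation flows [9,10]. The mechanism behind the tails is that of Kesten and Goldie for random affine recursions [11,12]. In our setting the random input is the sequence of digits that labels the starting band.

Section 2 describes the bands and collects the known facts that we use. Section 3 states and proves the results. Section 4 discusses their meaning and their limitations.

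## 2. Dynamics along a cascade of band-splitting points

Let $f_\mu(x)=1-\mu x^2$, and fix a periodic window of period $p$, where $p=2$ stands for period doubling. If an even unimodal map $f$ with $f(0)=1$ is renormalizable of this type, put
$$\lambda_f=f^p(0),\qquad Rf(y)=\lambda_f^{-1}f^p(\lambda_fy).$$
Let $\mu_n$ be the parameter at which $f_\mu$ is $n$ times renormalizable and $R^nf_\mu$ is *full*, meaning that it sends $1$ to $-1$. This is a Misiurewicz point with $p^n$ bands, and $\mu_n\to\mu_\infty$. For $p=2$ the bands touch in pairs, and $\mu_n$ is the point $M_{n-1}$ of [7]. For $p>2$ it is the crisis that ends the $n$th nested window.

Suppressing $n$, we write $f_k=R^kf_{\mu_n}$, $\lambda_k=\lambda_{f_k}$ and $J_k=[f_k(1),1]$. The symbol $\asymp$ means equality up to factors bounded away from $0$ and $\infty$.

**Renormalization.** By Lyubich's hyperbolicity theorem [13], $R$ has a hyperbolic fixed point $g$ whose stable manifold contains $f_{\mu_\infty}$. Its one-dimensional unstable manifold contains a full map $g_0$ and a backward orbit $g_r\to g$, with $Rg_{r+1}=g_r$. The usual estimates near a saddle give some $\theta<1$ such that, on a complex neighbourhood of $[-1,1]$,
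$$\|f_k-g\|\le C(\theta^k+\theta^{n-k}),\qquad f_k\to R^kf_{\mu_\infty},\qquad f_{n-r}\to g_r. \tag{1}$$
The limits are taken as $n\to\infty$ with $k$ or $r$ fixed. We put $\lambda=\lambda_g$.

**Motion within a band.** The substitution $y=-\cos\pi\vartheta$ turns $f_n$ and $g_0$ into maps with two smooth full branches and a uniformly expanding iterate. We use three standard facts about such maps [14].

- The absolutely continuous invariant probabilities $\nu_n$ of $f_n$ converge to that of $g_0$, denoted $\nu$.
- For uniformly Lipschitz observables that converge uniformly, the central limit theorem holds uniformly in $n$, and the variances converge.
- The limiting variance vanishes only for observables of the form $\xi\circ g_0-\xi+\text{const}$, with $\xi$ continuous.

**Labels of the bands.** For $0\le i<p$ define $b_{k,i}:J_{k+1}\to J_k$ by $b_{k,i}(y)=f_k^{-i}(\lambda_ky)$, with the inverse taken along the cycle of intervals. These are Feigenbaum's presentation functions [15]. They are diffeomorphisms onto their images and satisfy
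$$f_k\circ b_{k,i}=b_{k,i-1}\quad(i\ge1),\qquad f_k\circ b_{k,0}=b_{k,p-1}\circ f_{k+1}. \tag{2}$$
A word of digits $(i_1,\dots,i_n)$ defines $B_0=\mathrm{id}$ and $B_r=b_{n-r,i_r}\circ B_{r-1}$. The intervals $B_n([-1,1])$ are the bands.

By (2), the invariant distribution on the attractor is the law of $x_0=B_n(y_0)$, where the digits are independent and uniform and $y_0\sim\nu_n$ is independent of them. We use this ensemble throughout, and $\langle\cdot\rangle$ denotes its average. It arises from uniformly distributed initial conditions when the length $N_s$ of the discarded transient is drawn uniformly from a range that tends to infinity.

**Widths of the bands.** Let $b_i$ be the branches of $g$, and let $\mathcal A$ be their limit set, the attractor of $g$. In both cases treated below we shall see that $|b_i'|\le|\lambda|<1$. The branch $b_0$ fixes $0$ with multiplier $\lambda$. Expanding the last identity in (2) at $y=0$ shows that $b_{p-1}$ fixes $1$ with multiplier $\lambda^2$.

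Put $\ell_0=1$ and $\ell_r=\ell(i_1\dots i_r)=\max|(b_{i_r}\circ\dots\circ b_{i_1})'|$. Bounded distortion, together with the summability of the errors in (1), gives
$$|B_r'(y)|\asymp\ell_r,\qquad \ell(WW')\asymp\ell(W)\ell(W'),\qquad \langle\ell_r^s\rangle\asymp e^{rP(s)}, \tag{3}$$
uniformly in $n$, $r$, $y$ and the words $W,W'$.

The function $P$ is the pressure of the attractor [16], normalized by $P(0)=0$. It is analytic, and it is strictly convex because the two multipliers above differ. Put $\chi=-P'(0)$. Then $P(s)/s$ increases strictly from $-\chi$ to $\ln|\lambda|$ as $s$ runs over $(0,\infty)$. On the exponential scale, a typical band has width $e^{-\chi n}$ and the widest has width $|\lambda|^n$.

## 3. Sums of positions and their limit distributions

For an observable $\phi$ we consider the sum over $m$ band cycles,
$$X=\sum_{t=1}^{mp^n}\phi(x_t),\qquad Y_{n,m}=X-\langle X\rangle .$$

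**Theorem 1.** *Let $p=2$, $a=|\lambda|=0.3995\ldots$, $\phi(x)=|x|^\gamma$ and $\gamma_c=\chi/\ln(1/a)$. Then $1.39<\gamma_c\le3/2$, and the following hold with $\rho=a^\gamma$.*

*(a) Let $1\le\gamma<\gamma_c$. There is $c\ne0$ such that, for every $m$, $Y_{n,m}/(c\rho^n)$ converges in distribution as $n\to\infty$. The limit $Y_m$ depends only on $\gamma$, $m$ and the unstable manifold of $g$.*

*(b) Let $1<\gamma<\gamma_c$. Then for every $m$,*
$$\Pr(|Y_m|>T)\asymp T^{-\zeta}\quad(T\to\infty),\qquad\text{where }\ P(\zeta)=\zeta\ln|\rho|,\ \ \zeta>0. \tag{4}$$

*(c) Let $1\le\gamma<\gamma_c$. As $m\to\infty$, $Y_m/\sqrt m$ converges to a nondegenerate Gaussian. So does $Y_{n,m}/(c\rho^n\sqrt m)$ when $n,m\to\infty$ at any relative rate.*

*(d) Let $\gamma\ge\gamma_c$. Then $\langle|Y_{n,m}|^s\rangle\asymp e^{nP(s)}$ as $n\to\infty$, for every $m$ and every $s>0$.*

The exponent $\zeta$ decreases continuously from $\infty$ to $0$ as $\gamma$ runs over $(1,\gamma_c)$. We have $\chi=\ln2/D_1$, where $D_1$ is the information dimension of the attractor. The numerical value $D_1\approx0.517$ [17] gives $\gamma_c\approx1.46$; the proofs do not use it. Since $x_{t+1}=1-\mu x_t^2$, the case $\gamma=2$ is the plain sum of positions, up to an affine change.

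**Theorem 2.** *Let $\phi(x)=x$. Take the period-$p$ window in which $f^i(0)<0$ for $2\le i\le p-2$ and $f^{p-1}(0)>0$. For every sufficiently large $p$ there is a universal number $\rho=\rho_p$ for which the conclusions of (a), (b) and (c) hold. As $p\to\infty$,*
$$\frac{\rho}{\lambda}\to S=1-\sum_{i\ge1}2^{-i}\sin\frac{3\pi}{2^{i+1}}=0.32\ldots,\qquad \zeta\sim\frac{\ln p}{\ln(1/S)} .$$

### 3.1 A criterion for the scaling limit

Define
$$\psi_0=\phi,\qquad G_{k,i}=\sum_{j<i}\psi_k\circ b_{k,j}\quad(0\le i\le p),\qquad \psi_{k+1}=G_{k,p}.$$
By (2), $p$ steps of $f_k$ from $b_{k,i}(y)$ visit $b_{k,j}(y)$ for $j<i$ and $b_{k,j}(f_{k+1}y)$ for $j\ge i$. They end at $b_{k,i}(f_{k+1}y)$. The sum of $\psi_k$ over these steps is therefore
$$\psi_{k+1}(f_{k+1}y)+G_{k,i}(y)-G_{k,i}(f_{k+1}y).$$
Telescoping at each level, with $y_l=f_n^l(y_0)$, gives the exact formula
$$Y_{n,m}=\sum_{l=1}^m\big[\psi_n(y_l)-\nu_n(\psi_n)\big]+H(y_0)-H(y_m),\qquad H=\sum_{r=1}^nG_{n-r,i_r}\circ B_{r-1}. \tag{5}$$
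The term in $H$ has mean zero because $y_0$ and $y_m$ have the same law and are independent of the digits.

Consider three conditions.

- **(H1)** There are $c\ne0$ and a real $\rho$ with $|\rho|>e^{-\chi}$ such that the functions $\psi_k/(c\rho^k)$ are Lipschitz, uniformly in $n$ and $k$. For each $r$, $\psi_{n-r}/(c\rho^{n-r})$ converges uniformly, modulo constants, to a function $\Psi_r$.
- **(H2)** We have $\lambda^2<|\rho|<|\lambda|$. Some point of $b_{p-1}(\mathcal A)$ has a neighbourhood $I$ on which, for all large $r$, $\Psi_r$ is $C^1$ and $|\Psi_r'|$ is bounded below by a fixed positive number.
- **(H3)** $\Psi_0$ is not of the form $\xi\circ g_0-\xi+\text{const}$ with $\xi$ continuous.

**Proposition.** *Condition (H1) implies the convergence in (a). Together with (H2) it implies (4), and together with (H3) it implies (c).*

*Proof.* **Convergence.** Put $\pi_r=|\rho|^{-r}\ell_r$ and $Z=\sum_{r\ge0}\pi_r$. Since $|\rho|>e^{-\chi}$, (3) gives $\epsilon\in(0,1)$ and $\omega<1$ with
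$$\langle\pi_r^\epsilon\rangle\le C\omega^r. \tag{6}$$
Hence $Z<\infty$ almost surely.

The $r$th term of $H/(c\rho^n)$ has Lipschitz constant at most $C\pi_{r-1}$. Modulo constants it converges to
$$E_r=\rho^{-r}\,\Gamma_{r,i_r}\circ\mathcal B_{r-1},\qquad \Gamma_{r,i}=\sum_{j<i}\Psi_r\circ b^{[r]}_j,\qquad \mathcal B_r=b^{[r]}_{i_r}\circ\mathcal B_{r-1}.$$
Here $b_j^{[r]}$ are the branches of $g_r$, and $\mathcal B_0=\mathrm{id}$. The tail of the series is controlled by that of $Z$, uniformly in $n$. Since $f_n\to g_0$ and $\nu_n\to\nu$, formula (5) gives convergence in distribution to
$$Y_m=\sum_{l=1}^m\big[\Psi_0(y_l)-\nu(\Psi_0)\big]+\sum_{r\ge1}\big[E_r(y_0)-E_r(y_m)\big], \tag{7}$$
where now $y_0\sim\nu$ and $y_l=g_0^l(y_0)$.

**Gaussian crossover.** The second sum in (7), and its counterpart in (5) divided by $c\rho^n$, are bounded by $CZ$ for all $n$ and $m$. They vanish after division by $\sqrt m$. The uniform central limit theorem applies to the first sum, and (H3) makes its variance positive. This proves (c).

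**First passage.** Assume (H2). Since $e^{-\chi}<|\rho|<|\lambda|$, equation (4) has a unique positive root $\zeta$. Moreover $\epsilon<\zeta$ and $\langle\pi_r^\zeta\rangle\asymp1$.

For $T\ge1$ let $\tau$ be the first $r$ with $\pi_r>T$, so that $\pi_\tau\asymp T$. By (3), the event $\{\tau\le r\}$ contributes $\asymp T^\zeta\Pr(\tau\le r)$ to $\langle\pi_r^\zeta\rangle$. Its complement contributes at most $T^{\zeta-\epsilon}\langle\pi_r^\epsilon\rangle$, which tends to $0$ as $r\to\infty$. Therefore
$$\Pr(\tau<\infty)\asymp T^{-\zeta}. \tag{8}$$

**Upper bound.** For $j\in\mathbb Z$ let $N_j$ count the indices $r$ with $e^j\le\pi_r<e^{j+1}$. A first such index exists with probability at most $Ce^{-\zeta j}$. By (3) and (6), the conditional probability of another one at least $l$ steps later is at most $C\omega^l$. Thus $\Pr(N_j>l)\le Ce^{-\zeta j}\omega^l$.

Choose an integer $A$ with $\omega^A\le e^{-\zeta-1}$, and let $J$ be a positive integer. Summing over $j$, we find that outside an event of probability $Ce^{-\zeta J}$,
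$$N_j=0\quad(j>J),\qquad N_j\le A(J-j+1)\quad(j\le J).$$
These inequalities imply $Z\le Ce^J$. Since $|Y_m|\le C(m+Z)$, the upper bound in (4) follows.

**Lower bound.** We must exclude cancellation in (7). Fix $\delta>0$ such that the event $|y_0-y_m|\ge\delta$ has positive probability. Condition on such a $y_0$, on $\tau<\infty$, and on the digits up to $\tau$.

As $T\to\infty$ we have $\tau\to\infty$, so the branches used after time $\tau$ approach those of $g$. Hence there is a fixed word $W$ such that appending it ensures
$$b^{[r+1]}_{p-1}\circ\mathcal B_r([-1,1])\subset I,\qquad r=\tau+|W|.$$
After $W$, append a digit $i\in\{p-2,p-1\}$ and then $L$ copies of $p-1$.

Modulo constants, $\Gamma_{j,p-1}=\rho\Psi_{j-1}-\Psi_j\circ b^{[j]}_{p-1}$. The corresponding terms therefore telescope:
$$\sum_{j=r+1}^{r+L+1}E_j=\rho^{-r-1}\Gamma_{r+1,i+1}\circ\mathcal B_r-\rho^{-r-L-1}\Psi_{r+L+1}\circ\mathcal B_{r+L+1}. \tag{9}$$
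The last term of (9) and all later $E_j$ have total Lipschitz constant at most
$$C\pi_{r+L+1}Z'\le CT(\lambda^2/|\rho|)^LZ'.$$
Here $Z'$ is a copy of $Z$ formed from the remaining digits, and $C$ does not depend on $L$.

The first term on the right of (9) changes by $\rho^{-r-1}\Psi_{r+1}\circ b^{[r+1]}_{p-1}\circ\mathcal B_r$ between the two choices of $i$. By (H2) and (3), the increment of this function between $y_m$ and $y_0$ has modulus at least $c_1\delta T$, with $c_1>0$ independent of $L$. The terms $E_1,\dots,E_r$ are the same for both choices. So for at least one choice, these terms together with the first term of (9) contribute at least $c_1\delta T/2$ in modulus to (7).

Fix $Z_0$ with $\Pr(Z'\le Z_0)\ge1/2$. Then fix $L$ so large that the remainder contributes at most $c_1\delta T/4$ when $Z'\le Z_0$. The first sum in (7) is bounded. Thus, for large $T$, we have $|Y_m|\ge c_1\delta T/5$ with conditional probability at least $\frac12p^{-|W|-L-1}$. Together with (8) this proves the lower bound. ∎

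### 3.2 The period-doubling cascade

The derivatives of the $\psi_k$ evolve under the operator
$$K_fw=\sum_i b_{f,i}'\;w\circ b_{f,i},$$
where $b_{f,i}$ are the branches of $f$. For $p=2$ its two terms partly cancel, and we need to quantify this.

Our only computer-assisted input is Lanford's validated approximation of $g$ [18]. It gives
$$g(x)=1-1.527633x^2+0.104815x^4+0.026706x^6-0.003527x^8+0.000082x^{10}+0.000025x^{12}+\varepsilon(x),$$
with $|\varepsilon^{(j)}|<10^{j-5}$ on $[0,1]$ for $0\le j\le3$. It follows that $g(3/4)>a^2$ and that, on $[3/4,1]$,
$$2.08\le|g'|\le|g'(1)|=1/a,\qquad -2.13\le g''<0,\qquad 0<g'''\le4.64 .$$

Let $h$ be the positive inverse branch of $g$, and put $\eta=-h'$. Then $\eta'=-g''(h)\eta^3$ and $\eta''=g'''(h)\eta^4+3g''(h)^2\eta^5$. Hence, on $[-a,a^2]$,
$$a\le\eta\le0.481,\qquad 0<\eta'\le0.238,\qquad 0<\eta''\le0.6. \tag{10}$$
To within $2\cdot10^{-4}$, we also have
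$$x_*:=h(0)=0.8324,\qquad \eta(0)=0.4455,\qquad \eta'(0)=0.1646.$$

Since $|b_0'|=a$ and $|b_1'(y)|=a\,\eta(\lambda y)$, (10) gives
$$\tfrac14<a^{3/2}\le e^{-\chi}\le a\sqrt{0.481}. \tag{11}$$
This proves the bounds on $\gamma_c$.

**Lemma.** *For $w\in C^2([f(1),1])$ put $u=w(0)$, $v=w'(0)$, $z=u-0.39v$ and $M=\max|w''|$. In the norm $\|w\|=\max(|z|,\,2.3|v|,\,1.8M)$ we have $\|K_f\|\le1/4$ for all $f$ near $g$.*

*Proof.* First take $f=g$, and put $\tilde w=\lambda^{-1}K_gw$. With $x=\lambda y$, and with $\eta$, $h$ evaluated at $x$,
$$\begin{aligned}
\tilde w(y)&=w(x)-\eta\,w(h),\\
\tilde w'(y)&=-a\,[\,w'(x)-\eta'w(h)+\eta^2w'(h)\,],\\
\tilde w''(y)&=a^2[\,w''(x)-\eta''w(h)+3\eta\eta'w'(h)-\eta^3w''(h)\,].
\end{aligned}$$
Write $w(x_*)=u+vx_*+Q_0$ and $w'(x_*)=v+Q_1$, where
$$Q_0=\int_0^{x_*}(x_*-x)\,w''\,dx,\qquad Q_1=\int_0^{x_*}w''\,dx.$$
The first two identities at $y=0$ give, with each coefficient accurate to $10^{-3}$,
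$$\begin{aligned}
\tilde z&=0.529z+0.001v-0.471Q_0+0.031Q_1,\\
\tilde v&=0.066z-0.398v+0.066Q_0-0.079Q_1.
\end{aligned}$$

In each line, combine $Q_0$ and $Q_1$ into one integral and integrate the modulus of its linear kernel. In the third identity use (10), $|w(h)|\le|z|+1.39|v|+M/2$ and $|w'(h)|\le|v|+M$. The result is
$$\begin{aligned}
|\tilde z|&\le0.531|z|+0.003|v|+0.142M,\\
|\tilde v|&\le0.067|z|+0.400|v|+0.045M,\\
\tilde M&\le0.096|z|+0.190|v|+0.282M.
\end{aligned}$$
Hence $\|\tilde w\|\le0.62\|w\|$ and $\|K_g\|\le0.62a<0.248$. All coefficients in this calculation depend continuously on the map, which proves the lemma. ∎

**Proof of Theorem 1.** Put $d_k=|\lambda_0\cdots\lambda_{k-1}|$. By (1), $d_k\asymp a^k$. The branch $b_{k,0}$ is linear and $b_{k,1}$ is bounded away from zero, so
$$\psi_k(y)=d_k^\gamma|y|^\gamma+\varphi_k(y),\qquad \varphi_0=0,\qquad \varphi_{k+1}'=K_{f_k}\varphi_k'+d_k^\gamma\,(b_{k,1}^\gamma)',$$
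with $\varphi_k$ smooth. The lemma applies to all but a bounded number of the $f_k$, and the other operators are uniformly bounded. Therefore
$$\varphi_k'=\sum_{j<k}d_j^\gamma\,K_{f_{k-1}}\cdots K_{f_{j+1}}(b_{j,1}^\gamma)', \tag{12}$$
and the $j$th term has norm at most $C\,4^{-(k-j)}a^{\gamma j}$.

*Condition (H1).* Let $1\le\gamma<\gamma_c$, so that $\rho=a^\gamma>e^{-\chi}>1/4$. Then (12) gives $\|\varphi_k'\|\le C\rho^k$. Put
$$c=\prod_{j\ge0}\big|\lambda_{R^jf_{\mu_\infty}}/\lambda\big|^\gamma.$$
Take $k=n-r$ in (12), divide by $c\rho^k$, and index the terms by $k-j$. By (1) each term converges as $n\to\infty$, and the terms are dominated by a geometric series. This proves (H1), with
$$\Psi_r=c_r|y|^\gamma+(\text{a }C^3\text{ function}),\qquad c_r=\prod_{j>r}|\lambda_{g_j}/\lambda|^\gamma.$$
These limits involve only the maps $g_j$. The same domination shows that, as $r\to\infty$, the smooth parts converge in $C^3$ modulo constants. Call the limit of the $\Psi_r$ $\Psi_\infty$.

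*Condition (H2).* Let $1<\gamma<\gamma_c$. Then $a^2<\rho<a$, and
$$\rho\Psi_\infty'(y)=\lambda\Psi_\infty'(\lambda y)+b_1'(y)\,\Psi_\infty'(b_1y).$$
Suppose that $\Psi_\infty'$ vanishes on $b_1(\mathcal A)$, which contains $1$. By induction it then vanishes at every $\lambda^j$. But $\Psi_\infty'$ is the sum of $\gamma\,\mathrm{sgn}(y)|y|^{\gamma-1}$ and a $C^2$ function, with $0<\gamma-1<1$. Such a sum cannot vanish along a sequence tending to $0$. So $\Psi_\infty'\ne0$ at some point of $b_1(\mathcal A)$, and (H2) follows.

*Condition (H3).* Suppose that $\Psi_0=\xi\circ g_0-\xi+C$. Let $h_-$ be the negative inverse branch of $g_0$, whose iterates converge exponentially to the fixed point $-1$. Then $C=\Psi_0(-1)$ and
$$\xi(y)=\xi(-1)+\sum_{j\ge1}\big[\Psi_0(h_-^j(y))-C\big].$$
For $y<1$ all the points $h_-^j(y)$ are negative, so $\xi$ is $C^2$ on $[-1,1)$. The identity $\xi=\xi\circ g_0-\Psi_0+C$ shows that $\xi$ is also $C^2$ near $1$. Then $\Psi_0$ is $C^2$ at $0$, which is false for $1\le\gamma<2$.

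The Proposition now gives (a), (b) and (c).

*Part (d).* For $\gamma\ge\gamma_c$, (11) and (12) bound the Lipschitz constant of $\psi_k$ by $Ce^{-\chi k}$. By (5),
$$|Y_{n,m}|\le C_m\sum_{r=0}^ne^{-\chi(n-r)}\ell_r.$$
Apply Minkowski's inequality, or subadditivity of the $s$th power if $s<1$. Since $P(s)/s>-\chi$, we obtain $\langle|Y_{n,m}|^s\rangle\le Ce^{nP(s)}$.

For the converse, take words with $i_{n-1}=1$ and compare $i_n=0$ with $i_n=1$. The two functions $H$ differ by $|\lambda_0B_{n-1}|^\gamma$, and $B_{n-1}$ is bounded away from zero. So for one of the two choices $|Y_{n,m}|\ge c_2\ell_{n-1}|y_0-y_m|$, with $c_2>0$. Averaging and using (3) gives the matching lower bound. ∎

### 3.3 Cascades of high period

For large $p$ the renormalized maps are close to $f_2(x)=1-2x^2$; compare Eckmann, Epstein and Wittwer [19]. We first establish this along the whole orbit $f_k$, and then show that $K_f$ is close to an operator of rank one. The resulting estimates on $K_f$ are uniform in $n$ and $k<n$.

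**Closeness to the quadratic map.** Say that $f\in\mathcal C(L)$ if its inverse branches are $\pm h=\pm\sqrt U$, where $U$ is real and univalent on $|y|<L$ and $U(1)=0$. The logistic maps belong to every $\mathcal C(L)$.

Let $f\in\mathcal C(L)$ be renormalizable of the type in Theorem 2. By Koebe's distortion theorem, $U(y)=(1-y)/\mu+O(1/L)$ on $|y|\le3$, for some $\mu\in[1,2]$. If $\mu<2$, then $1-\mu x^2>x$ on $[-1,0]$, so the critical orbit cannot remain nonpositive from time $2$ onwards. By compactness, $U\to(1-y)/2$ uniformly as $L,p\to\infty$. The central interval contains no fixed point, and $f$ has one near $1/2$, so $|\lambda_f|<3/4$.

The branches are $b_{f,i}(y)=\beta_i(\lambda_fy)$, where
$$\beta_0=\mathrm{id},\qquad \beta_1=h,\qquad \beta_i=-h\circ\beta_{i-1}\ \ (2\le i\le p-2),\qquad \beta_{p-1}=h\circ\beta_{p-2}.$$
Let $D=\{|x|\le3/4\}$ and $\Omega=\{|x|\le3/2,\ \mathrm{Re}\,x\le0\}$. For $h=\sqrt{(1-x)/2}$ we have $|h|<0.94$ on $D$, so $\beta_2$ maps $D$ into the interior of $\Omega$. The map $-h$ sends $\Omega$ into its own interior, with $|h'|<0.36$ there.

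These properties survive small perturbations. For large $L$ and $p$, all the $\beta_i$ are therefore univalent on $D$, with
$$|\beta_i|\le3/2,\qquad |\beta_i'|\le C2^{-i}, \tag{13}$$
where $C$ is an absolute constant.

The function $U$ belonging to $Rf$ is $\tilde U(y)=\lambda_f^{-2}U(\beta_{p-1}(\lambda_fy))$. It takes the values $0$ and $1$ on $[-1,1]$. Hence (13) gives $\lambda_f^2\le C2^{-p}|\lambda_f|$, that is, $|\lambda_f|\le C2^{-p}$. As $\tilde U$ is univalent on $|y|<3/(4|\lambda_f|)$, we obtain $Rf\in\mathcal C(c_32^p)$ for an absolute constant $c_3>0$. For large $p$ this closes an induction on $k$. So (13) and $|\lambda_f|\le C2^{-p}$ hold for every $f_k$ with $k<n$, and also for their limit $g$.

**Proof of Theorem 2.** Let $K_f$ act on bounded holomorphic functions on $|y|<2$. By (13), as $p\to\infty$, $\lambda_f^{-1}K_f$ converges in norm to the rank-one operator
$$w\mapsto\Big(\sum_{i\ge0}\beta_i'(0)\,w(\beta_i(0))\Big)\mathbf 1 .$$
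Here the $\beta_i$ are those of the map $1-2x^2$, with $\beta_i=-h\circ\beta_{i-1}$ for all $i\ge2$. They satisfy $\beta_i(-\cos\vartheta)=-\cos(2^{-i}\vartheta)$ near $\vartheta=3\pi/2$. Thus $\beta_i'(0)=-2^{-i}\sin(3\pi/2^{i+1})$, and the limit operator multiplies $\mathbf 1$ by $S\in(0,1)$.

Put $\Phi_f(w)=K_fw/(K_fw)(0)$. Take a small fixed ball about $\mathbf 1$ in the space $\{w(0)=1\}$. Since $S\ne0$, for large $p$ the map $\Phi_f$ sends this ball into itself with Lipschitz constant at most $1/2$. Its image shrinks to $\mathbf 1$ as $p\to\infty$. Let $w_*$ be the fixed point of $\Phi_g$, and define
$$\rho=(K_gw_*)(0)=\lambda\,(S+o(1)).$$

Now fix $p$. The operator $K_f$ depends in a Lipschitz way on $\lambda_f$ and on $U$ restricted to $|y|\le3$. The functions $U$ are uniformly bounded on a larger disc. By the two-constants theorem, the estimates (1) therefore hold for them on $|y|\le3$, with a possibly larger $\theta<1$.

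Since $\psi_0'=\mathbf 1$, we can write $\psi_k'=\kappa_kw_k$, with $w_{k+1}=\Phi_{f_k}(w_k)$ and $\kappa_k\ne0$. Contraction and (1) give, after enlarging $\theta$ once more,
$$\|w_k-w_*\|+\Big|\frac{\kappa_{k+1}}{\rho\,\kappa_k}-1\Big|\le C(\theta^k+\theta^{n-k}).$$
For fixed $r$, contraction also makes $w_{n-r}$ converge to a function determined by the $g_j$.

Thus $\kappa_k/\rho^k$ is a product of nonzero factors whose deviations from $1$ are uniformly summable. The factors with $k$ fixed converge to those along the orbit of $f_{\mu_\infty}$, and their infinite product defines $c\ne0$. The factors with $n-k$ fixed have universal limits. This gives the Lipschitz bound and the convergence in (H1), with $|\Psi_r'|$ bounded away from zero uniformly in $r$.

In particular $\Psi_0$ is strictly monotone. It takes different values at the two fixed points of $g_0$, which proves (H3). Since $\lambda\to0$ and $0<S<1$, condition (H2) also holds for large $p$.

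It remains to compare $|\rho|$ with $e^{-\chi}$. We have $|b_0'|=|\lambda|$, and $|b_i'|\le|\lambda|\min(1,C2^{-i})$ for large $p$. Hence
$$|\lambda|^s/p\le e^{P(s)}\le C|\lambda|^s/p\qquad(s\ge1),$$
with an absolute constant $C$. For large $p$ this yields $e^{-\chi}\le e^{P(1)}<|\rho|$, which completes (H1) and shows that $\zeta>1$. Equation (4) then reads $\zeta\ln|\lambda/\rho|=\ln p+O(1)$. The Proposition finishes the proof. ∎

## 4. Summary and discussion

The rescaling of crossover distributions proposed in [7] is governed by a competition between two scales. The sum over a whole cycle fluctuates by $|\rho|^n$, while a typical band has width $e^{-\chi n}$. When the first scale is larger, the rescaled sums converge to the universal law (7). If the widest bands exceed that scale, so that $|\lambda|>|\rho|$, rare starting bands produce the power law (4). At finite $n$ the series in (5) stops, and the tail is cut off by $C|\lambda/\rho|^n$ in rescaled units. This is consistent with the long tails and abrupt edges described in [7].

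The tail exponent is that of a $q$-Gaussian with $q=(\zeta+3)/(\zeta+1)$, and Theorem 1 realizes every $q\in(1,3)$ in this sense. Nevertheless $Y_m$ is a $q$-Gaussian for at most finitely many $m$. Otherwise infinitely many $Y_m$ would be affine images of one heavy-tailed law, and the convergence-of-types theorem would contradict (c). Part (c) also places the whole crossover at sums of length of order $p^n$.

For the plain sum along the period-doubling cascade, part (d) shows that the collapse seen in [7] cannot become exact for the moments of the stationary ensemble. Suppose that $Y_{n,m}/c_n$ had a nondegenerate limit and a bounded moment of some order $s_0>0$. Then $|c_n|\asymp e^{nP(s)/s}$ for every $s<s_0$, which contradicts the strict convexity of $P$.

Three points remain outside these results. The tails are determined up to constant factors, and the threshold on $p$ in Theorem 2 is not explicit. Also, our ensemble weights the bands equally. A transient of fixed length, as used in [7], need not do so, and we do not treat that case.

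## References

1. U. Tirnakli, C. Beck and C. Tsallis, Phys. Rev. E **75**, 040106(R) (2007).
2. U. Tirnakli, C. Tsallis and C. Beck, Phys. Rev. E **79**, 056209 (2009).
3. O. Afsar and U. Tirnakli, Europhys. Lett. **101**, 20003 (2013).
4. A. A. Saberi, U. Tirnakli and C. Tsallis, *Central limit behavior at the edge of chaos in the z-logistic map*, arXiv:2508.13170.
5. P. Grassberger, Phys. Rev. E **79**, 057201 (2009).
6. M. A. Fuentes and A. Robledo, J. Stat. Mech. P01001 (2010).
7. A. Díaz-Ruelas, M. A. Fuentes and A. Robledo, Europhys. Lett. **108**, 20008 (2014); arXiv:1409.7449.
8. A. Díaz-Ruelas and A. Robledo, *Sums of variables at the onset of chaos, replenished*, arXiv:1608.02891.
9. S. Marmi, P. Moussa and J.-C. Yoccoz, J. Amer. Math. Soc. **18**, 823 (2005).
10. A. I. Bufetov, Ann. of Math. **179**, 431 (2014).
11. H. Kesten, Acta Math. **131**, 207 (1973).
12. C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).
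13. M. Lyubich, Ann. of Math. **149**, 319 (1999).
14. A. Broise, Astérisque **238**, 1 (1996); G. Keller and C. Liverani, Ann. Scuola Norm. Sup. Pisa **28**, 141 (1999).
15. M. J. Feigenbaum, J. Stat. Phys. **52**, 527 (1988).
16. E. B. Vul, Ya. G. Sinai and K. M. Khanin, Russian Math. Surveys **39**(3), 1 (1984).
17. S. P. Kuznetsov and A. H. Osbaldestin, *Generalized dimensions of Feigenbaum's attractor from renormalization-group functional equations*, arXiv:nlin/0204059.
18. O. E. Lanford III, Bull. Amer. Math. Soc. **6**, 427 (1982).
19. J.-P. Eckmann, H. Epstein and P. Wittwer, Commun. Math. Phys. **93**, 495 (1984).
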